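\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{Pro}{Property}[section]
\DeclareMathOperator{\relu}{ReLU}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\curl}{curl}
\newcommand{\n}{\mathbf{n}}

\begin{document}
\title{Exact quaternion-based learning of Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural networks classify Chern insulators with high accuracy, but a test score gives no guarantee for a new Hamiltonian, a higher Chern number or a larger lattice.
In this work, we construct a quaternion convolutional network whose output is exactly proportional to the Chern number for every value of its twelve trainable parameters.
This holds for all two-band spin textures that satisfy an explicit resolution condition, on lattices of any size.
In unsupervised learning, one principal component of the untrained features separates all phases, with no spread inside a phase.
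In supervised learning, gradient flow on a single nontrivial example converges exponentially to the exact invariant.
We also give an exact network with 33 nonzero integer parameters.
Its two hidden layers are the minimum: we prove that no network with one hidden layer is exact, whatever its width and its continuous activation functions.
Finally, we construct exact ReLU networks for any number of bands and for higher Chern numbers; in two dimensions their size can be polynomial in the number of bands.
All results are proved analytically, and no numerical experiments are reported.
\end{abstract}
\maketitle

\section{Introduction}
Machine learning has become a common way to recognize phases of matter since the work of Carrasquilla and Melko~\cite{carrasquilla}.
Topological phases are a demanding test.
Their labels are global, and a machine can score well on one family of Hamiltonians by reading a model parameter in place of the invariant.

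Many inputs and architectures have been tried for winding and Chern numbers.
Quantum loop topography supplies the network with products of correlators~\cite{zhangkim}.
Convolutional networks trained on Bloch Hamiltonians develop approximations to the winding angle or the Berry curvature~\cite{zhang2018,sun2018}, and training sets can be generated by deformations that preserve the topology~\cite{balabanov}.
For several filled bands, the gauge-equivariant network of Huang \emph{et al.}~\cite{huang} comes with a universal approximation theorem.
On a $5\times5$ grid it reaches accuracies of 95.9\%, 91.7\% and 52.5\% for four, seven and eight bands, and its accuracy declines on larger grids.

Quaternion networks~\cite{gaudet} were applied to this problem by Lin, Li and Huang~\cite{lin}.
They separated seven phases by principal component analysis (PCA), using six components of a gauge-dependent feature.
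They also trained a quaternion convolutional neural network (qCNN) with 19,350 parameters, which classifies the nine phases $|C|\le4$ on a $40\times40$ lattice with 99.67\% test accuracy.
They suggested that this network approximates the solid angle between neighboring spins.

Exact answers are available from fixed formulas: the solid-angle sum~\cite{berg}, the Fukui--Hatsugai--Suzuki (FHS) formula~\cite{fhs}, and Stenger's sum of determinants of signs~\cite{stenger}.
Each contains a discontinuous operation.
Khilar~\cite{khilar} uses the FHS formula as a layer without parameters.
Closest to our aim, Oriekhov \emph{et al.}~\cite{oriekhov} built a trainable network that equals a one-dimensional winding number at particular weights, and found its training to be sensitive to initialization.
We know of no earlier network that is proved to learn the Chern number exactly.

In this work, we give such a network.
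It combines a clipping layer with a sparse quaternion kernel and the images of that kernel under the symmetries of the square.
On every sufficiently resolved texture, each of its features equals the Chern number times a constant that depends only on the weights.
One principal component therefore separates all phases, and one labeled example is enough for training.
We then show that the depth of the network cannot be reduced and that a nonanalytic activation is unavoidable.
Lastly, we extend exact representation to arbitrary numbers of bands and to higher dimensions.

The paper is organized as follows.
Section~\ref{sec:model} introduces the model, the layer and the main identity.
Sections~\ref{sec:pca} and~\ref{sec:sup} treat unsupervised and supervised learning.
Section~\ref{sec:disc} discusses the mechanism and the limitations, and Sec.~\ref{sec:conc} concludes.
The formal statements and their proofs are in four appendixes, on the data (\ref{app:data}), the layer and its training (\ref{app:layer}), the lower bounds (\ref{app:lower}), and multiband systems (\ref{app:multi}).

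\section{Model and quaternion convolutional layer}\label{sec:model}
\subsection{Model}
A gapped two-band Hamiltonian $\mathbf h(k)\cdot\bm\sigma$ defines a spin texture $\n=\mathbf h/|\mathbf h|$ on the Brillouin zone (BZ).
Its Chern number is the degree of $\n$,
\begin{equation}\label{eq:chern}
C=\frac1{4\pi}\int_{\rm BZ}\n\cdot(\partial_{k_x}\n\times\partial_{k_y}\n)\,d^2k .
\end{equation}
Our results do not depend on a particular model.
For comparison we use the family of Ref.~\cite{lin},
\begin{equation}\label{eq:model}
\mathbf h=\big(\mathrm{Re}\,\psi^c,\ \mathrm{Im}\,\psi^c,\ \cos k_x+\cos k_y+m\big),\qquad \psi=\sin k_x+i\sin k_y ,
\end{equation}
which has $|C|=c$ for $0<|m|<2$ and $C=0$ for $|m|>2$.

The machine sees $\n=(n_1,n_2,n_3)$ on a periodic $L\times L$ lattice, $L\ge3$.
The plaquette at $k$ has corners $k+v$, with $v\in B=\{00,10,01,11\}$ in lattice units.
Samples determine $C$ only if the lattice resolves the texture.
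We fix $\tau=1/11$ (any smaller positive value also works) and call a lattice texture \emph{admissible} if, for each plaquette, there are a component $l$ and a sign $s=\pm1$ such that
\begin{equation}\label{eq:adm}
s\,n_l\ge\tau\quad\text{at all four corners.}
\end{equation}
Its Chern number $C(\n)$ is the degree of any continuous extension that keeps $s\,n_l>0$ on each plaquette.
Normalized linear interpolation on triangles is one such extension, and any two are homotopic along straight lines.

A texture is admissible whenever the four spins of each plaquette lie within $30^\circ$ of a common direction.
Every smooth texture is admissible on a fine enough lattice, and $C(\n)$ then agrees with Eq.~(\ref{eq:chern}); see Property~\ref{p:res}.

\subsection{Quaternion convolutional layer}
The first hidden layer applies the standard hard-tanh activation to each spin component,
\begin{equation}\label{eq:clip}
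x_l(k)=\max\{-1,\min\{1,n_l(k)/\tau\}\}.
\end{equation}
Let $(e_0,e_1,e_2,e_3)=(1,\hat{\mathbf i},\hat{\mathbf j},\hat{\mathbf k})$ be the quaternion units, and put $X=x_1e_1+x_2e_2+x_3e_3$.
The second hidden layer is a $2\times2$ quaternion convolution in which each unit occupies a single corner $v_l\in B$,
\begin{equation}\label{eq:conv}
O(k)=\beta+\sum_{l=0}^3\alpha_l\,X(k+v_l)\,e_l .
\end{equation}
The weights $\alpha_l$ are real and the bias $\beta$ is a quaternion.
With the abbreviation $x_j^{l}=\alpha_lx_j(k+v_l)$, the Hamilton product gives
\begin{equation}\label{eq:comp}
\begin{aligned}
O^{(0)}&=\beta_0-x_1^1-x_2^2-x_3^3, &\qquad O^{(1)}&=\beta_1+x_1^0+x_2^3-x_3^2,\\
O^{(2)}&=\beta_2-x_1^3+x_2^0+x_3^1, & O^{(3)}&=\beta_3+x_1^2-x_2^1+x_3^0 .
\end{aligned}
\end{equation}
Thus every output component reads each spin component at exactly one corner.
After an activation $\varphi$ and a sum over the lattice, it has the form
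\begin{equation}\label{eq:T}
T_\Phi(p,q,r)=\sum_k\Phi\big(x_1(k+p),\,x_2(k+q),\,x_3(k+r)\big)
\end{equation}
for some function $\Phi$ and corners $p,q,r$.

Let $D_4$ be the group of the eight symmetries of the plaquette, with $\det g=1$ for rotations and $\det g=-1$ for reflections.
Our main identity (Property~\ref{p:mirror}) states that, for every admissible texture and \emph{every} function $\Phi$,
\begin{equation}\label{eq:main}
\sum_{g\in D_4}\det g\;T_\Phi(gp,gq,gr)=4\,o(p,q,r)\,\kappa(\Phi)\,C(\n),
\qquad
\kappa(\Phi)=\sum_{s\in\{\pm1\}^3}s_1s_2s_3\,\Phi(s).
\end{equation}
Here $o(p,q,r)=(q-p)\times(r-p)\in\{0,\pm1\}$ is the orientation of the three corners.

We now take $v_0,\dots,v_3$ to be the four distinct corners, and let $O_g$ be Eq.~(\ref{eq:conv}) with $v_l$ replaced by $gv_l$.
The eight kernels share the parameters $\theta=(\alpha,\beta)\in\mathbb R^8$.
Define four features by
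\begin{equation}\label{eq:Z}
Z_j(\n)=\sum_{g\in D_4}\det g\sum_k\varphi\big(O_g^{(j)}(k)\big),\qquad j=0,\dots,3 .
\end{equation}
By Eq.~(\ref{eq:main}),
\begin{equation}\label{eq:rank}
Z(\n)=C(\n)\,\zeta(\theta),
\end{equation}
where the vector $\zeta(\theta)\in\mathbb R^4$ depends on neither the texture nor $L$.
For $\varphi=\arctan$ or $\tanh$, and for $\theta$ drawn from any probability density, $\zeta\ne0$ with probability one (Property~\ref{p:nonzero}).

\section{Principal component analysis}\label{sec:pca}
Choose $\theta$ at random and leave it untrained.
Take any unlabeled set of admissible textures that contains at least two phases; it may mix models and lattice sizes.
By Eq.~(\ref{eq:rank}), the covariance matrix of the features is $\mathrm{Var}(C)\,\zeta\zeta^T$.
It has rank one, and the first principal component is
\begin{equation}
\mathrm{PC1}(\n)=\pm|\zeta|\,\big(C(\n)-\overline C\big),
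\end{equation}
where $\overline C$ is the mean over the set and the overall sign is arbitrary.

Each phase is a single point, and the points are ordered by their Chern numbers.
In Ref.~\cite{lin}, the first two components merge phases whose Chern numbers agree modulo four, the clusters broaden with noise, and the features depend on a gauge choice.
Here the input is gauge invariant, no phases merge, and noise has no effect as long as the texture stays admissible and in the same phase.

\section{Supervised learning of the qCNN}\label{sec:sup}
\subsection{Datasets}
The training set may be any finite set of labeled admissible textures, at least one of which has $C\ne0$.
The guarantees below apply to all admissible textures, so no relation between training and test distributions is assumed.

At $L=40$, this class contains five of the six out-of-distribution categories of Ref.~\cite{lin}: the sign-reversed and the component-swapped versions of Eq.~(\ref{eq:model}) with $m=\pm1$ and $c\le4$, and the helical, conical and ferromagnetic states.
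They stay admissible, with the same labels, under every translation and spin rotation, and under a further tilt of each spin by up to $3^\circ$ (Property~\ref{p:bench}).

\subsection{Network structure and performance}
The trainable qCNN consists of Eqs.~(\ref{eq:clip}), (\ref{eq:conv}) and~(\ref{eq:Z}), followed by a linear readout $F=w\cdot Z$.
It has twelve parameters $(\theta,w)$.
By Eq.~(\ref{eq:rank}), $F=\lambda C$ with $\lambda=w\cdot\zeta(\theta)$ at every stage of training.
Let $\langle\cdot\rangle$ denote the training average and let $\mu=\langle C^2\rangle>0$.
The loss is
\begin{equation}\label{eq:loss}
\mathcal L=\tfrac12\big\langle(F-C)^2\big\rangle=\tfrac\mu2(1-\lambda)^2 .
\end{equation}
Hence, for any optimizer, the training loss determines the error on every admissible texture:
\begin{equation}
|F(\n)-C(\n)|=|C(\n)|\sqrt{2\mathcal L/\mu}.
\end{equation}

Training also converges.
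Start from a random $\theta_0$ and $w=0$, and run gradient flow on all twelve parameters.
Property~\ref{p:flow} shows that, at time $t$,
\begin{equation}\label{eq:rate}
|F_t(\n)-C(\n)|\le|C(\n)|\,e^{-\mu|\zeta(\theta_0)|^2t}
\end{equation}
for all admissible textures on all lattices.

An exact network can also be written down without training.
Property~\ref{p:six} gives
\begin{equation}\label{eq:six}
C(\n)=\sum_k\sum_{j=1}^6\epsilon_j\relu\big(x_1(k+p_j)+x_2(k+q_j)+x_3(k)-2\big),
\end{equation}
where $\relu(u)=\max\{u,0\}$ and
\begin{equation}\label{eq:taps}
\begin{array}{c|cccccc}
p_j&00&10&01&00&01&10\\
q_j&10&11&01&01&11&10\\
\epsilon_j&+1&+1&+1&-1&-1&-1
\end{array}
\end{equation}
The six channels are the real parts of six kernels~(\ref{eq:conv}) with $\alpha=(0,-1,-1,-1)$ and $\beta=-2$.
There are 3 input gains, 18 kernel weights, 6 biases and 6 readout weights, all integers.
Table~\ref{tab} compares the networks.

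\begin{table}[h]
\caption{Comparison with Ref.~\cite{lin}. The first row is a measured score on that paper's test set. The other rows are theorems about admissible textures.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Network&Parameters&Training textures&$C$&$L$&Performance\\\hline
qCNN of Ref.~\cite{lin}&19,350&4590&$|C|\le4$&40&99.67\%\\
Trainable qCNN, Eq.~(\ref{eq:Z})&12&1&any&any&error bound~(\ref{eq:rate})\\
Explicit qCNN, Eq.~(\ref{eq:six})&33 nonzero&0&any&any&exact
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Minimal depth and width}
Both networks have two hidden layers, the first of which is not analytic.
Neither feature can be removed, even if exactness is required only for slowly varying textures on one lattice that supports a nontrivial phase.
A network whose activations are all real analytic, such as arctan and tanh, is not exact at any depth (Property~\ref{p:analytic}).
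A network with one hidden layer is not exact at any finite width, even if it is fully connected and each neuron has its own continuous activation (Property~\ref{p:depth}).
These statements include quaternion layers with componentwise activations, which are real layers with tied weights.

On a fixed lattice, rounding the output can hide a small error.
For a convolutional network with sum pooling, however, any nonzero error leads to errors proportional to $L^2$ on larger lattices (Property~\ref{p:growth}).
Such a network classifies correctly at all sizes only if it is exact.

The width of Eq.~(\ref{eq:six}) is also minimal within its class: no sum of five channels of the form~(\ref{eq:T}) is exact, for any functions $\Phi$ and any kernel size (Property~\ref{p:width}).

\subsection{More bands and higher dimensions}
An identity like Eq.~(\ref{eq:main}) holds for maps from a $d$-dimensional lattice to $S^d$ (Property~\ref{p:det}).
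Two hidden layers and one training example therefore also suffice for Dirac Hamiltonians whose invariant is the degree of such a map.
Examples are the winding number for $d=3$ and the second Chern number for $d=4$.

For general Hamiltonians we prove exact representation by larger networks.
Fix the dimension, the number of bands and $\gamma>0$.
A single convolutional ReLU network with two hidden layers then returns the Chern number of every sampled Hamiltonian with $\|H\|\le1$ whose linear interpolation has no eigenvalue in $(-\gamma,\gamma)$ (Property~\ref{p:gap}).
For small $\gamma$, this covers the model~(\ref{eq:model}) at $L=40$ over the whole range of $m$ used for training in Ref.~\cite{lin} (Property~\ref{p:full}).

In two dimensions with $N$ filled bands, a deeper ReLU network of size polynomial in $N$ and $1/\gamma$ computes the FHS Chern number exactly from the link matrices (Property~\ref{p:fhs}).
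Here $\gamma$ bounds the distance of the links from singular matrices and of the plaquette phases from $\pm\pi$.
For the Haar-random unitary links of Ref.~\cite{huang}, each plaquette phase is uniformly distributed.
The network is then exact with probability at least $1-L^2\gamma/\pi$, for every $N$.

\section{Discussions}\label{sec:disc}
The mechanism behind Eq.~(\ref{eq:main}) is geometric.
Clipping moves the spins from the sphere to the surface of a cube, and an admissible plaquette lands inside one face.
The polyhedral surface through the data then encloses exactly $C$ times the volume of the cube, because flat faces leave no discretization error.
Applying an increasing function to each coordinate only turns the cube into another box.
Products of such functions span all $\Phi$ on the finite set of data values, so the weights can change nothing but the constant.
The network never needs to approximate a solid angle.

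Two special cases are classical.
If every $x_l$ is $\pm1$ and $\Phi$ is the product of its arguments, Property~\ref{p:det} reduces to Stenger's formula~\cite{stenger}.
For the same $\Phi$, the pattern~(\ref{eq:taps}) is the cubical cup product $x_3\smile dx_1\smile dx_2$; cup products also underlie the layer of Ref.~\cite{khilar}.
What makes learning possible here is that quantization holds for continuous inputs and arbitrary $\Phi$.
The quaternion product is useful because it produces the pattern~(\ref{eq:comp}) in all four components.
A real network with the same pattern obeys the same identity.

The results have limits.
We have no theorem for the noisy test set of Ref.~\cite{lin} or for its gapless vortex textures, so we claim no score on that set.
At $L=40$ the small networks are not certified close to the phase transitions, where a finer lattice or the larger network is needed.
Equation~(\ref{eq:rate}) concerns gradient flow in continuous time.
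The multiband networks have prescribed weights, and we do not show that training finds them.
Finally, our aim is to establish what networks can learn and represent.
If only the value of $C$ is wanted, the formulas of Refs.~\cite{berg,fhs} remain the natural tools.

\section{Conclusions}\label{sec:conc}
We have constructed a qCNN whose output is a topological invariant of admissible textures for all values of its weights.
Its untrained features separate every Chern number along one principal component, and gradient flow on one example converges to the exact invariant for all lattice sizes.

Two hidden layers are necessary and sufficient for exactness.
They remain sufficient, at larger width, for any number of bands and for higher Chern numbers.

\appendix
\section{Admissibility of the data}\label{app:data}
\begin{Pro}\label{p:res}
If the spins of each plaquette lie within $30^\circ$ of some unit vector, the texture is admissible.
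If a smooth texture has $|\partial_e\n|\le G$ for all unit directions $e$, and $L\ge6\sqrt2\,G$, then its sample is admissible and has the Chern number~(\ref{eq:chern}).
\end{Pro}
\begin{proof}
Any unit vector has a component of modulus at least $1/\sqrt3$.
Within $30^\circ$ of that vector, the component keeps its sign and has modulus at least
\[
\frac1{\sqrt3}\cos30^\circ-\sqrt{\frac23}\sin30^\circ=\frac12-\frac1{\sqrt6}>\frac1{11}.
\]
Every point of a plaquette is within $\sqrt2\pi/L$ of its center.
A smooth texture therefore stays within the angle $\sqrt2\pi G/L\le\pi/6$ of its central value, and is itself an allowed extension of its sample.
\end{proof}

\begin{Pro}\label{p:bench}
For Eq.~(\ref{eq:model}) with $1\le c\le4$, and $m=\pm1$ or $|m|\ge3$, one may take $G=\sqrt{18}$.
The same holds for the helical, conical and ferromagnetic states, and after any translation in $k$ or orthogonal transformation of the spins.
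At $L=40$, tilting each sampled spin by at most $3^\circ$ preserves admissibility and $C$.
\end{Pro}
\begin{proof}
Put $u=|\psi|^2$.
Since $|\partial_e\psi|\le1$ and $|\partial_eh_3|\le|\psi|$,
\[
|\partial_e\n|^2\le\frac{|\partial_e\mathbf h|^2}{|\mathbf h|^2}\le\frac{c^2u^{c-1}+u}{u^c+h_3^2}.
\]
For $u\ge1$ this is at most $c^2+1$.
For $u\le1$ we use $u+h_3^2\ge1$.
This inequality is clear for $|m|\ge3$, and for $m=\pm1$ it follows from
\[
u+h_3^2=1+2(1+m\cos k_x)(1+m\cos k_y).
\]
The denominator is then at least $u^c+1-u$.
This quantity is at least $u^{c-1}$, and it exceeds $1/2$ because $u-u^4\le3\cdot4^{-4/3}<1/2$.
Hence $|\partial_e\n|^2\le c^2+2\le18$.

The other three states have the form $\n=(\rho\cos(k_x+k_y),\rho\sin(k_x+k_y),\pm\sqrt{1-\rho^2})$ with $0\le\rho\le1$, so $G\le\sqrt2$.
Translations and orthogonal transformations preserve $G$.
At $L=40$ the angle $\sqrt2\pi G/L$ is at most $27^\circ$, which leaves $3^\circ$ for the tilt.
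\end{proof}

\begin{Pro}\label{p:full}
Let $L=40$, $1\le c\le4$ and $|m|\in[0.1,1.9]\cup[2.1,3]$.
There is $\gamma>0$ such that, for all translations and rotations of Eq.~(\ref{eq:model}), the linear interpolation of the sampled $\n$ has length at least $\gamma$ and has the degree~(\ref{eq:chern}).
\end{Pro}
\begin{proof}
We show that the smooth texture maps each plaquette into an open hemisphere.
This is clear if $h_3$ has no zero there.
At a zero of $h_3$,
\[
|\psi|^2=2-\cos^2k_x-\cos^2k_y\ge1-(|m|-1)^2\ge0.19,
\]
so $|\psi|>0.435$.
On such a plaquette $\psi$ lies in a disk of radius $\sqrt2\pi/40<0.112$, whose center has modulus greater than $0.323$.
Since $0.112/0.323<\sin22.5^\circ$, the values of $\psi^c$ lie in an open half-plane.
The interpolation is therefore nonzero and homotopic to $\n$.
Compactness of the set of parameters gives a uniform $\gamma$.
\end{proof}

\section{Properties of the layer and its training}\label{app:layer}
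We start in general dimension.
Take a triangulated periodic $d$-dimensional lattice with spins in $S^d$, and suppose that Eq.~(\ref{eq:adm}) holds at the vertices of each simplex.
Let $C$ be the degree, define $x_1,\dots,x_{d+1}$ by Eq.~(\ref{eq:clip}), and put $\kappa(\Phi)=\sum_{s\in\{\pm1\}^{d+1}}s_1\cdots s_{d+1}\Phi(s)$.

The next three identities are linear in $\Phi$.
For a given texture they involve $\Phi$ only on a finite product set.
On a finite subset of $\mathbb R$, every function is a difference of two strictly increasing functions.
It is therefore enough to prove them for
\begin{equation}\label{eq:prod}
\Phi(x)=\prod_l\chi_l(x_l),\qquad\chi_l\ \text{strictly increasing}.
\end{equation}
In this case put $y_l=\chi_l(x_l)$ and interpolate $y$ linearly on simplices.
The box $\mathcal B=\prod_l[\chi_l(-1),\chi_l(1)]$ has volume $\kappa=\kappa(\Phi)$, and each simplex is mapped into one of its faces.
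The map $y$ into $\partial\mathcal B$ has degree $C$.
Indeed, measured from the center of $\mathcal B$, it shares a component of strict sign with the interpolation of $\n$ on each simplex, so the straight-line homotopy avoids zero.
By Stokes' theorem,
\begin{equation}\label{eq:stokes}
\int y^*\omega=C\int_{\partial\mathcal B}\omega=\kappa\,C
\qquad\text{whenever}\quad d\omega=dy_1\wedge\dots\wedge dy_{d+1}.
\end{equation}

\begin{Pro}\label{p:det}
For every $\Phi$, with one positively oriented ordering $(k_1,\dots,k_{d+1})$ chosen for each simplex,
\[
\sum_{(k_1,\dots,k_{d+1})}\ \sum_{\pi\in S_{d+1}}\sgn\pi\;\Phi\big(x_1(k_{\pi(1)}),\dots,x_{d+1}(k_{\pi(d+1)})\big)=(d+1)!\,\kappa(\Phi)\,C .
\]
\end{Pro}
\begin{proof}
For the product~(\ref{eq:prod}), the inner sum is $\det(y(k_1),\dots,y(k_{d+1}))$.
Let $\omega$ be the contraction of the volume form with the vector field $y/(d+1)$.
Its integral over the image simplex is the signed volume of the cone from the origin, which is this determinant divided by $(d+1)!$.
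Now apply Eq.~(\ref{eq:stokes}).
\end{proof}

We return to admissible textures in two dimensions.
Write $y=(a,b,z)$ and $a_p=a(k+p)$, and likewise for $b$ and $z$.
One of $a,b,z$ is constant on each plaquette, so for any six corners
\begin{equation}\label{eq:null}
(a_p-a_{p'})(b_q-b_{q'})(z_r-z_{r'})=0 .
\end{equation}

\begin{Pro}\label{p:mirror}
Equation~(\ref{eq:main}) holds for every admissible texture, every $\Phi$ and all $p,q,r\in B$.
\end{Pro}
\begin{proof}
Assume Eq.~(\ref{eq:prod}), and write $[pqr]=\sum_g\det g\sum_ka_{gp}b_{gq}z_{gr}$ for the left side.

Suppose first that at most two distinct corners occur.
Some reflection $f\in D_4$ moves them by a common translation.
For diagonal corners, take the reflection that fixes them.
For corners on one side, take the reflection that exchanges that side with the opposite one.
After the sum over $k$, the terms $g$ and $gf$ cancel.
Thus $[pqr]=0$, as required.

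Now let $p,q,r$ be distinct.
By Eq.~(\ref{eq:null}),
\[
(a_p-a_q)(b_q-b_p)(z_r-z_p)=0,\qquad (a_p-a_q)(b_q-b_r)(z_r-z_q)=0,
\]
and the same holds for the images of the corners under any $g$.
Expand both products and take the signed sum over $g$ and the sum over $k$.
Terms with a repeated corner drop out, leaving $[pqr]+[qpr]=0$ and $[pqr]+[prq]=0$.
The bracket is therefore totally antisymmetric, and
\[
[pqr]=\frac16\sum_g\det g\sum_k\det(y_{gp},y_{gq},y_{gr}).
\]
As $g$ varies, $\{gp,gq,gr\}$ runs twice through the four triangles of the plaquette, with orientation $o(p,q,r)\det g$.
These triangles make up the two diagonal triangulations of the lattice.
By Property~\ref{p:det}, each triangulation contributes $6\kappa C$.
Hence $[pqr]=\frac16\cdot2\cdot2\cdot6\,o\,\kappa C=4\,o\,\kappa C$.
\end{proof}

\begin{Pro}\label{p:six}
With the entries~(\ref{eq:taps}), $\sum_j\epsilon_jT_\Phi(p_j,q_j,00)=\kappa(\Phi)\,C$ for every admissible texture and every $\Phi$.
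In particular, Eq.~(\ref{eq:six}) holds.
\end{Pro}
\begin{proof}
For the product~(\ref{eq:prod}), the left side is $\sum_kz_{00}J(k)$, where
\[
J=a_{00}(b_{10}-b_{00})+a_{10}(b_{11}-b_{10})-a_{01}(b_{11}-b_{01})-a_{00}(b_{01}-b_{00}).
\]
Let $A(k)=\oint a\,db=\int da\wedge db$, taken over the plaquette at $k$.
On each plaquette either $z$ is constant or $da\wedge db=0$.
So Eq.~(\ref{eq:stokes}) gives
\[
\sum_kz_{00}A(k)=\int z\,da\wedge db=\kappa C .
\]
For an edge from $p$ to $q$, put $E_{p,q}=(a_q-a_p)(b_q-b_p)$.
The integral of $a\,db$ along the edge is $a_p(b_q-b_p)+E_{p,q}/2$.
Hence
\[
A-J=\tfrac12\big(E_{00,10}+E_{10,11}-E_{01,11}-E_{00,01}\big).
\]
Shifting $k$ in the first and last terms gives
\[
\sum_kz_{00}(A-J)=\tfrac12\sum_k\big[(z_{01}-z_{00})E_{01,11}-(z_{10}-z_{00})E_{10,11}\big],
\]
which vanishes by Eq.~(\ref{eq:null}).
Finally, $\relu(x_1+x_2+x_3-2)$ equals $1$ at $(1,1,1)$ and $0$ at the other vertices of the cube, so it has $\kappa=1$.
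\end{proof}

\begin{Pro}\label{p:nonzero}
If $\varphi$ is real analytic on $\mathbb R$ and is not a polynomial, then $\zeta(\theta)$ is analytic and is nonzero for almost every $\theta$.
\end{Pro}
\begin{proof}
Each $\zeta_j$ is a finite linear combination of values of $\varphi$ at linear functions of $\theta$, so it is analytic.
By Eqs.~(\ref{eq:comp}) and~(\ref{eq:main}),
\[
\zeta_0=\pm4\,\alpha_1\alpha_2\alpha_3\int_{[-1,1]^3}\varphi'''(\beta_0-\alpha_1t_1-\alpha_2t_2-\alpha_3t_3)\,d^3t .
\]
This is nonzero when $\varphi'''(\beta_0)\ne0$ and the $\alpha_l$ are small and nonzero.
The zeros of a nonzero analytic function have measure zero.
\end{proof}

The same argument, with the derivative of order $d+1$, applies to Property~\ref{p:det} with $\Phi(x)=\varphi(\beta+\alpha\cdot x)$.
The next proof uses only Eq.~(\ref{eq:rank}), so it applies there too.

\begin{Pro}\label{p:flow}
Let $\zeta$ be smooth, with $\zeta(\theta_0)\ne0$.
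The gradient flow of the loss~(\ref{eq:loss}) from $(\theta,w)=(\theta_0,0)$ exists for all $t\ge0$ and satisfies Eq.~(\ref{eq:rate}).
\end{Pro}
\begin{proof}
The squared speed of the flow is $-\dot{\mathcal L}$.
Its length up to time $t$ is thus at most $\sqrt{t\mathcal L(0)}$, so it exists for all times.
The flow equations give
\[
\dot w=\mu(1-\lambda)\zeta,\qquad
\dot\lambda=\mu(1-\lambda)\big(|\zeta|^2+|\nabla_\theta\lambda|^2\big).
\]
Since $\lambda(0)=0$ and $\zeta(\theta_0)\neq0$, we have $0<\lambda<1$, and hence $w\ne0$, for $t>0$.

We follow the normalized output $\rho=\lambda/|w|$, in the spirit of the normalized margin of Ref.~\cite{lyu}.
It obeys $0<\rho\le|\zeta|$ and $d|w|/dt=\mu(1-\lambda)\rho$.
Therefore
\[
\dot\rho=\frac{\mu(1-\lambda)}{|w|}\big(|\zeta|^2+|\nabla_\theta\lambda|^2-\rho^2\big)\ge0 .
\]
As $t\to0$, $w=\mu t\,\zeta(\theta_0)+O(t^2)$, so $\rho\to|\zeta(\theta_0)|$.
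It follows that $|\zeta|\ge\rho\ge|\zeta(\theta_0)|$ at all times.
The equation for $\lambda$ then gives $0<1-\lambda\le e^{-\mu|\zeta(\theta_0)|^2t}$, and $F-C=(\lambda-1)C$.
\end{proof}

\section{Lower bounds}\label{app:lower}
Fix any angle $0<\varepsilon\le30^\circ$.
Let $\mathcal S_L$ be the open set of textures in which any two spins of a plaquette make an angle less than $\varepsilon$.
These textures are admissible.
We take $L$ large enough that $\mathcal S_L$ contains a texture with $C\ne0$.

\begin{Pro}\label{p:analytic}
No real-analytic function on $(S^2)^{L^2}$ equals $C$ on $\mathcal S_L$.
\end{Pro}
\begin{proof}
Such a function vanishes near a constant texture.
The manifold is connected, so it vanishes everywhere.
\end{proof}

\begin{Pro}\label{p:depth}
Let $F=F_0+\sum_{j=1}^W\varphi_j(u_j)$, where $F_0$ is a constant, $u_j=\sum_k\mathbf a_{jk}\cdot\n(k)$ with $\mathbf a_{jk}\in\mathbb R^3$, and each $\varphi_j:\mathbb R\to\mathbb R$ is continuous.
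Then $F$ does not equal $C$ on $\mathcal S_L$.
\end{Pro}
Biases and readout weights are absorbed in the $\varphi_j$.
In flat space one can isolate a neuron by differentiating along directions on which the others are constant~\cite{diaconis}.
A product of spheres contains no straight lines, so we use complex vector fields that play the same role.
\begin{proof}
Suppose that $F=C$ on $\mathcal S_L$.
After merging neurons, the weight vectors $\mathbf a_j=(\mathbf a_{jk})_k$ are nonzero and pairwise nonproportional.

\emph{Step 1: vector fields.}
At each site use the stereographic coordinate $z$, with
\[
\n=\frac{(z+\bar z,\ -i(z-\bar z),\ 1-|z|^2)}{1+|z|^2},
\]
and put $D_k=(1+|z_k|^2)^2\,\partial/\partial\bar z_k$.
Direct differentiation gives
\[
D_ku_j=P_{jk}:=\mathbf a_{jk}\cdot\big(1-z_k^2,\ i(1+z_k^2),\ -2z_k\big).
\]
The three polynomials in parentheses are linearly independent.
Every $D_k$ annihilates all holomorphic polynomials in the $z$'s.

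Fix a neuron $j$ whose weights are nonzero on at least two sites.
For each $r\ne j$ there are sites $k\ne k'$ with
\begin{equation}\label{eq:tensor}
\mathbf a_{jk}\otimes\mathbf a_{rk'}\ne\mathbf a_{rk}\otimes\mathbf a_{jk'} .
\end{equation}
Otherwise, choosing $k,k'$ with $\mathbf a_{jk},\mathbf a_{jk'}\ne0$ would give $\mathbf a_{rk}=t\,\mathbf a_{jk}$ for some $t$, and varying $k'$ would then give $\mathbf a_r=t\,\mathbf a_j$.
With such a pair define $Y_r=P_{rk'}D_k-P_{rk}D_{k'}$.
Then $Y_ru_r=0$, while $Q_r=Y_ru_j$ is a nonzero holomorphic polynomial by Eq.~(\ref{eq:tensor}).
Also put $Y_j=D_k$ and $Q_j=P_{jk}$, for some $k$ with $\mathbf a_{jk}\ne0$.

\emph{Step 2: $\varphi_j$ is locally a polynomial.}
Every $Y_ru_s$ is a holomorphic polynomial, and so is annihilated by all the $Y$'s.
For smooth activations the chain rule gives
\begin{equation}\label{eq:isolate}
Y_1\cdots Y_WF=\sum_s\Big(\prod_rY_ru_s\Big)\varphi_s^{(W)}(u_s)=Q\,\varphi_j^{(W)}(u_j),\qquad Q=\prod_rQ_r .
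\end{equation}
Let $V$ be a connected component of $\mathcal S_L$.
Let $V'$ be the part of $V$ where all $z_k$ are finite and $Q\ne0$.
It is obtained by removing proper complex-analytic subsets, so it is connected and dense in $V$.

Apply Eq.~(\ref{eq:isolate}) to mollifications of the activations.
The mollified outputs converge uniformly to $F$, which is constant on $V$.
So the left side tends to zero as a distribution on $V'$.
On $V'$ we have $Q\ne0$ and $du_j\ne0$, so we may divide by $Q$ and use $u_j$ as a local coordinate.
It follows that $\varphi_j^{(W)}=0$ as a distribution on the open interval $u_j(V')$.
By continuity, $\varphi_j$ equals a polynomial on the interval $u_j(V)$.

\emph{Step 3: the polynomial is the same in all phases.}
The connected group $SO(3)$ preserves $V$, and the average of $u_j$ over any orbit is zero.
Since $u_j$ does not vanish identically on $V$, it takes both signs there.
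Thus every interval $u_j(V)$ contains a neighborhood of $0$, and the polynomials for different components coincide.
Consequently, on all of $\mathcal S_L$,
\[
F=P(\n)+\sum_kg_k(\n(k)).
\]
Here $P$ is a single polynomial in the spin components, and $g_k:S^2\to\mathbb R$ collects the neurons supported on the site $k$ alone.

\emph{Step 4: single-site neurons.}
Start from the constant texture with any value $\mathbf e\in S^2$, and vary only $\n(k)$.
Since $F=0$ near that texture, $g_k$ agrees near $\mathbf e$ with a polynomial.
So each $g_k$ is analytic on all of $S^2$.
Then $P+\sum_kg_k$ is analytic on $(S^2)^{L^2}$ and equals $C$ on $\mathcal S_L$, which contradicts Property~\ref{p:analytic}.
\end{proof}

\begin{Pro}\label{p:growth}
Let $F_L$ be the sum over $k$ of a fixed function of the spins in a fixed window at $k$.
If $F_L-C=\eta\ne0$ for some texture in $\mathcal S_L$, then for each positive integer $t$ there is a texture in $\mathcal S_{tL}$ with $F_{tL}-C=t^2\eta$.
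\end{Pro}
\begin{proof}
Repeat the texture $t$ times in both directions.
Both the output and the degree are multiplied by $t^2$.
\end{proof}

\begin{Pro}\label{p:width}
Let $\Phi_j$ be arbitrary functions and $p_j,q_j,r_j\in\mathbb Z^2$.
If $\sum_{j=1}^RT_{\Phi_j}(p_j,q_j,r_j)=C$ for all admissible textures on all lattices, then $R\ge6$.
\end{Pro}
\begin{proof}
Translate each term so that $r_j=0$.
Consider admissible textures $\n=x/\sqrt3$ with $x\in\{\pm1\}^3$ at every site.
Some have $C\ne0$, as one sees by taking the signs of a nontrivial admissible texture.
Reversing one component everywhere preserves admissibility and reverses $C$.
The signed average over the eight choices of reversals gives
\[
C=\sum_{p,q}\nu(p,q)\sum_kx_1(k+p)\,x_2(k+q)\,x_3(k),\qquad
\nu(p,q)=\frac18\sum_{j:\,(p_j,q_j)=(p,q)}\kappa(\Phi_j).
\]
So the support of $\nu$ is nonempty and has at most $R$ points.

If one component is identically $1$, the other two are arbitrary sign fields and $C=0$.
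By bilinearity the right side then vanishes for arbitrary real fields.
For large $L$ this forces $\nu$ to sum to zero on each level set of $p$, of $q$, and of $p-q$.

We finish with a convex-hull argument from discrete tomography~\cite{matousek}.
Choose an injective additive map $\ell:\mathbb Z^2\to\mathbb R$ and plot the support at the points $(\ell(p),\ell(q))$.
Any horizontal, vertical or slope-one line through one point contains a second.
The convex hull thus has two edges in each of these three directions, and so has at least six vertices.
\end{proof}

\section{Multiband systems}\label{app:multi}
Here a \emph{convolutional ReLU network} is a fixed ReLU network applied to a fixed window at each site and summed over the lattice.
Its size is that of the network on one window.
The input $\xi$ has finitely many entries in $[-1,1]$ at each site.
Given a positive integer $K$, we call an input \emph{rounded} if all entries are multiples of $1/K$.
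The \emph{code} of an entry $j/K$ is the list of bits $[l<j]$, for $l=-K,\dots,K-1$.

The first property turns a discontinuous lattice formula into a continuous one without changing its sum.
It uses the Lov\'asz extension~\cite{lovasz} and a rescaled form of the usual simulation of Boolean gates by ReLUs~\cite{mukherjee}.

\begin{Pro}\label{p:round}
Let $f$ be a function of rounded windows, and let $I$ be a function on a class $\mathcal D$ of inputs.
Suppose that the lattice sum of $f$ equals $I(\xi)$ on every rounded input whose entries are within $1/K$ of those of $\xi\in\mathcal D$.
Then a convolutional ReLU network with two hidden layers equals $I$ on $\mathcal D$.

If $f$ is integer valued and is computed from the $b$ code bits of a window by a Boolean circuit with $S$ gates, there is also such a network, of unrestricted depth, whose size is polynomial in $b+S$.
\end{Pro}
\begin{proof}
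For each entry $\xi_e$ put $p_{e,l}=\min\{1,\max\{0,K\xi_e-l\}\}$.
For $0<t<1$, the bits $[p_{e,l}>t]$ are the code of $\lceil K\xi_e-t\rceil/K$, which is within $1/K$ of $\xi_e$.
Regard $f$ as a function of bit strings, extended arbitrarily to strings that are not codes, and define
\[
\hat f=\int_0^1f\big([p>t]\big)\,dt .
\]
For each $t$, all windows see the same rounded input.
Hence the lattice sum of $\hat f$ is exactly $I(\xi)$.

Sort the $b$ numbers $p$ of a window as $1=p_{(0)}\ge p_{(1)}\ge\dots\ge p_{(b)}\ge p_{(b+1)}=0$, and put $\lambda_j=p_{(j)}-p_{(j+1)}$.
For $p_{(j+1)}<t<p_{(j)}$ the bit string has a constant value $B_j$, so $\hat f=\sum_j\lambda_jf(B_j)$.
This function is continuous and piecewise linear, with finitely many pieces.
Theorem~1 of Brunck \emph{et al.}~\cite{brunck} states that every such function on $\mathbb R^n$ is computed exactly by a ReLU network with two hidden layers.
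This proves the first claim.

For the second, sorting takes $O(b^2)$ minima and maxima of pairs.
The entry of $\lambda_jB_j$ belonging to a number $p$ is
\[
\relu(p-p_{(j+1)})-\relu(p-p_{(j)}).
\]
Run one copy of the circuit for each $j$, with false represented by $0$ and true by $\lambda_j$.
Then NOT is $\lambda_j-u$, and AND is $\relu(u+v-\lambda_j)$.
A fixed linear combination of the output bits gives $\lambda_jf(B_j)$, including when $\lambda_j=0$.
Adding the $b+1$ copies gives $\hat f$.
\end{proof}

Now let $\omega$ be a closed $d$-form on the invertible Hermitian $M\times M$ matrices.
For even $d$, the Chern numbers correspond to multiples of $\mathrm{tr}[P(dP)^d]$, where $P$ projects onto the negative eigenvalues.
A sampled Hamiltonian is interpolated linearly on a fixed translation-invariant triangulation of the cubic lattice.

\begin{Pro}\label{p:gap}
For each $d$, $M$, $\omega$ and $\gamma>0$, there is a convolutional ReLU network with two hidden layers, independent of $L$, whose output is $\int H^*\omega$ whenever $\|H\|\le1$ and the interpolation has no eigenvalue in $(-\gamma,\gamma)$.
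\end{Pro}
\begin{proof}
The inputs are the independent real and imaginary parts of the matrix entries.
Take $K=\lceil4M/\gamma\rceil$.
Rounding changes each matrix, and hence the interpolation, by at most $\sqrt2M/K<\gamma/2$ in norm.
The two interpolations are homotopic through invertible matrices, so they give the same integral.
Let $f$ be the integral over one unit cell when the interpolation is invertible there, and $0$ otherwise.
Now apply Property~\ref{p:round}.
\end{proof}

Finally, let $U_x(k)$ and $U_y(k)$ be the $N\times N$ overlap matrices between the filled states at neighboring sites, in any gauge.
For a field on links, let $\curl$ denote its oriented sum around a plaquette.
Let $\vartheta(k)\in(-\pi,\pi]$ equal $\curl\arg\det U$ modulo $2\pi$.
The FHS Chern number~\cite{fhs} is $C_{\rm FHS}=\sum_k\vartheta(k)/2\pi$.

\begin{Pro}\label{p:fhs}
For each $N$ and $0<\gamma\le1$, there is a convolutional ReLU network, independent of $L$ and of size polynomial in $N$ and $1/\gamma$, whose output is $C_{\rm FHS}$ whenever all singular values of the links lie in $[\gamma,1]$ and all $|\vartheta(k)|\le\pi-\gamma$.
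\end{Pro}
\begin{proof}
Take $K=\lceil23N^2/\gamma^2\rceil$.
Rounding replaces $U$ by $U+E$, with $\|U^{-1}E\|\le\sqrt2N/(K\gamma)\le\sqrt2\gamma/(23N)$.
Each eigenvalue $\eta$ of $U^{-1}E$ satisfies $|\arg(1+\eta)|\le\pi|\eta|/2$.
So the phase of the determinant changes by at most $\pi\sqrt2\gamma/46<\gamma/10$.

The determinant of a rounded link can be computed exactly in polynomial time by fraction-free elimination~\cite{bareiss}.
Fix a polynomial-time algorithm that then returns a rational number $A$ such that $2\pi A$ is within $\gamma/10$ of its phase, modulo $2\pi$.
(It returns $0$ if the determinant vanishes.)
On each link, $2\pi A\equiv\arg\det U+\delta$ modulo $2\pi$, with $|\delta|<\gamma/5$.
Therefore
\[
2\pi\curl A=\vartheta+\curl\delta+2\pi\nu,\qquad\nu(k)\in\mathbb Z .
\]
Since $|\vartheta+\curl\delta|<\pi$, the integer $\nu$ is the one nearest to $\curl A$.
It is thus a function of the four rounded links alone; it plays the role of the integer field of Ref.~\cite{fhs}.

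Curls sum to zero on the periodic lattice, so $-\sum_k\nu(k)=C_{\rm FHS}$.
The function $f=-\nu$ is computable in time polynomial in $N$ and $K$, and hence by a Boolean circuit of polynomial size.
A window has $O(KN^2)$ code bits, and the second part of Property~\ref{p:round} completes the proof.
\end{proof}

\end{document}
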